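\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}

\SetKwFunction{Enum}{enumerate}
\SetKw{Proc}{Procedure}
\SetKw{Out}{output}

\newcommand*{\Dyp}{\mathcal{D}}
\newcommand*{\Gyp}{\mathcal{G}}
\newcommand*{\Hyp}{\mathcal{H}}
\newcommand*{\Lyp}{\mathcal{L}}
\newcommand*{\Ryp}{\mathcal{R}}
\newcommand*{\Syp}{\mathcal{S}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\TransRank}{\textup{\textsc{Transversal Rank}}}
\newcommand*{\poly}{\textup{\textsf{poly}}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand*{\le}{\leqslant}
\renewcommand*{\ge}{\geqslant}

\title{Tight Bounds for Transversal Rank and Enumeration}
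\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{transversal rank} of a hypergraph is the size of its largest inclusion-wise minimal hitting set.
For $n$ vertices, $m$ edges, and maximum degree $\Delta \le m$,
Schirneck [arXiv 2026] decides in time $O(\Delta^{k-2} mn^{k-1})$ whether it is at least $k$,
and asks how far the exponent of $m$ can be lowered at the expense of $n$.
Mary [arXiv 2026] showed that the exponent is at least about $k/2$
under the Strong Exponential Time Hypothesis (SETH).

We prove that it is exactly $k-2$.
We give an $O(\Delta^{k-3} mn^{k})$-time algorithm and show that, for every $k \ge 4$,
time $O(m^{k-2-\varepsilon} n^c)$ is impossible under SETH for all constants $\varepsilon > 0$ and $c$.
We also determine the exponents of two enumeration problems.
The minimal hitting sets can be listed with delay $O(\Delta^{k^*-2} mn^4)$ if the transversal rank is $k^*$,
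and with delay $O(i^{r-2} n^{r+1})$ before the $i$-th output if all edges have size at most $r$.
Both exponents are optimal under SETH.
In particular, polynomial delay is impossible already for $3$-uniform hypergraphs,
the last rank for which this was open.

Finally, we solve the decision problem in time $O(m^k n^6)$.
This achieves Schirneck's goal of a running time of the form $m^{k+1-\varepsilon} \cdot n^{o(k)}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A graph on $n$ vertices has fewer than $n^2$ edges, but a hypergraph can have exponentially many.
For hypergraph algorithms, it therefore matters a great deal
whether a large exponent in the running time falls on the number $n$ of vertices or on the number $m$ of edges.
We study this question for the \emph{transversal rank},
the largest size of a hitting set from which no vertex can be removed.
It is the worst outcome of the heuristic that starts with all vertices and deletes them for as long as every edge stays hit.
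It also governs the cost of listing all minimal hitting sets.

Let \TransRank\ be the problem of deciding whether the transversal rank is at least a given integer $k$.
It is also called \textsc{Maximum Minimal Hitting Set}.
A characterization by Berge and Duchet~\cite{BergeDuchet} solves it in time $O(m^{k+1} n)$.
Ara\'ujo, Bougeret, Campos, and Sau~\cite{Araujo} as well as Dublois, Lampis, and Paschos~\cite{Dublois}
ruled out time $(m+n)^{o(k)}$ under the Exponential Time Hypothesis (ETH).
Schirneck~\cite{Schirneck} started the study of trade-offs between $m$ and $n$.
His algorithm takes time $O(\Delta^{k-2} mn^{k-1})$, where $\Delta \le m$ is the maximum degree.
He asked whether $\poly(m) \cdot n^{k+O(1)}$ is possible
and showed this to be equivalent to questions on conformal hypergraphs and enumeration.

Since then, Kobayashi, Kurita, and Wasa~\cite{KKW} proved that, under ETH,
the minimal hitting sets of general hypergraphs cannot be listed in output-polynomial time.
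Elbassioni, Gajjala, and Ray~\cite{EGR} gave a quasi-polynomial algorithm that matches their bound.
Mary~\cite{Mary} adapted the reduction of~\cite{KKW} to \TransRank.
He excluded time $n^{f(k)} m^{o(k)}$ under ETH, which answers Schirneck's question in the negative.
Under the Strong Exponential Time Hypothesis (SETH), he showed that the exponent of $m$ is at least $(k-1)/2$ for odd $k \ge 5$.
This leaves a factor of two between the lower bound and the exponent $k-1$ of the best algorithm.
We close the gap, and neither of the two bounds turns out to be the truth.

\begin{restatable}{theorem}{rankalg}
\label{thm:algorithm}
For $k \ge 3$, \TransRank\ can be solved in time $O(\Delta^{k-3} mn^{k})$.
\end{restatable}

\begin{restatable}{theorem}{ranklower}
\label{thm:lower}
Let $k \ge 4$, $\varepsilon > 0$, and $c$ be constants.
Unless SETH fails, no algorithm decides in time $O(m^{k-2-\varepsilon} n^c)$
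whether a hypergraph has transversal rank at least $k$.
\end{restatable}

Compared to~\cite{Schirneck}, Theorem~\ref{thm:algorithm} replaces a factor $\Delta$ by $n$.
This is an improvement whenever $\Delta > n$, so in particular if $m > n^2$.
The constant $c$ in Theorem~\ref{thm:lower} may depend arbitrarily on $k$ and $\varepsilon$,
so no further trade of this kind is possible.
The results carry over to conformality.
A hypergraph is $k$-conformal if and only if the complements of its edges
have transversal rank at most $k$~\cite{BergeDuchet}.
Hence, $k$-conformal hypergraphs can be recognized in time $O(m^{k-1} n^{k+1})$,
and the exponent $k-1$ is optimal under SETH for all $k \ge 3$.

We next turn to enumeration.
Bl\"asius, Friedrich, Lischeid, Meeks, and Schirneck~\cite{Blaesius}
list the minimal hitting sets with delay $O(m^{k^*+1} n^2)$,
where the transversal rank $k^*$ is not known to the algorithm.
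Ara\'ujo et al.~\cite{Araujo} refined this to $O(\Delta^{k^*} mn^2)$,
and Schirneck~\cite{Schirneck} improved it to $O(\Delta^{k^*-1} mn^2)$.
One more factor of $\Delta$ can be saved, and this is the last one.

\begin{restatable}{theorem}{delaythm}
\label{thm:delay}
There is a polynomial-space algorithm that enumerates the minimal hitting sets of any hypergraph
and has delay $O(\Delta^{k^*-2} mn^4)$ if the transversal rank is $k^* \ge 2$.

Let $k^* \ge 3$, $\varepsilon > 0$, and $c$ be constants.
Unless SETH fails, no enumeration algorithm that is correct on all hypergraphs
has delay $O(m^{k^*-1-\varepsilon} n^c)$ on those of transversal rank at most $k^*$.
\end{restatable}

The other classical case is that of bounded \emph{rank} $r$, the maximum size of an edge.
For graphs, Tsukiyama, Ide, Ariyoshi, and Shirakawa~\cite{Tsukiyama} achieve polynomial delay.
For larger $r$, the method of Eiter and Gottlob~\cite{EiterGottlob} has delay $i^{r+2} \cdot \poly(n)$
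before the $i$-th output.
With Schirneck's algorithm as a subroutine, the exponent drops to $r$.
Mary~\cite{Mary} proved that it is at least $\lfloor r/2 \rfloor - 1$ under SETH.
This excludes polynomial delay for $r \ge 4$, and he leaves the case $r = 3$ open.
We determine the exponent for every rank.

\begin{restatable}{theorem}{boundedrank}
\label{thm:bounded_rank}
Let $r \ge 3$ be a constant and $\Hyp$ a hypergraph of rank at most $r$ with $Q$ minimal hitting sets.
\begin{enumerate}
\item The minimal hitting sets can be enumerated with delay $O(i^{r-2} n^{r+1})$ before the $i$-th output,
and thus in total time $O((Q+1)^{r-1} n^{r+1})$.
\item Whether a given hypergraph $\Lyp$ is the collection of all minimal hitting sets of $\Hyp$
can be decided in time $O((|\Lyp|+1)^{r-1} n^{r+1})$.
\end{enumerate}
Unless SETH fails, none of the exponents of $i$, $Q+1$, and $|\Lyp|+1$ can be lowered by any $\varepsilon > 0$,
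even if $\Hyp$ is $r$-uniform and $n^{r+1}$ is replaced by an arbitrary polynomial in $n$.
\end{restatable}

Under SETH, graphs are thus the only case of bounded rank with polynomial delay.
For $3$-uniform hypergraphs, the delay has to grow essentially linearly with the number of solutions seen.
By taking complements, the theorem also applies to maximal independent sets.

The running time in Theorem~\ref{thm:algorithm} has a factor $n^k$.
Without such a factor, the exponent $k+1$ of Berge and Duchet has not been improved,
and Schirneck~\cite[Section~2.2]{Schirneck} proposes $m^{k+1-\varepsilon} \cdot n^{o(k)}$ as a research goal.
We obtain this with $\varepsilon = 1$ and a fixed polynomial in $n$.

\begin{restatable}{theorem}{fixedpoly}
\label{thm:fixed_poly}
For $k \ge 3$, \TransRank\ can be solved in time $O(m^k n^6)$.
The hidden constant does not depend on $k$.
\end{restatable}

\noindent
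\textbf{Outline.}
Section~\ref{sec:overview} explains the ideas and what remains open,
and Section~\ref{sec:prelims} collects the notation.
The algorithms of Theorems~\ref{thm:algorithm} and~\ref{thm:delay} are in Section~\ref{sec:lookahead},
the matching lower bounds in Section~\ref{sec:lower}.
Sections~\ref{sec:bounded_rank} and~\ref{sec:fixed_poly} prove Theorems~\ref{thm:bounded_rank} and~\ref{thm:fixed_poly}.

\section{Overview and Discussion}
\label{sec:overview}

\subsection{Looking Three Vertices Ahead}

Each vertex $x$ of a minimal hitting set has a private edge, one that no other vertex of the set hits.
The algorithms in~\cite{Blaesius,Schirneck} try all choices of private edges for a partial solution $X$
and then make one pass over the hypergraph.
Schirneck's \emph{look ahead} uses this pass to decide whether $X$ has a minimal extension with at least two more vertices.
He asks whether one can look $\ell > 2$ vertices ahead,
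aiming at a delay of $\Delta^{k^*-\ell+1} mn^{\ell+O(1)}$~\cite[Section~2.1]{Schirneck}.

Once the private edges are fixed, the extensions of $X$ are exactly the minimal hitting sets of a smaller hypergraph.
Whether that hypergraph has transversal rank at least $3$ is a question about the maximal independent sets of a graph.
It can be answered in time linear in $m$ by the conformality test that is also found in~\cite{Schirneck}.
Combining the two gives the case $\ell = 3$.
The lower bound in Theorem~\ref{thm:delay} shows that, under SETH, the proposed delay is impossible for every $\ell \ge 4$.

\subsection{One Evaluation Point per Block}

Our lower bound builds on the polynomial padding of Kobayashi, Kurita, and Wasa~\cite{KKW};
we follow the account in~\cite[Section~3]{Mary}.
The $N$ variables of a formula are split into blocks.
The assignments of a block are encoded as polynomials of degree less than $d$ over $\F_q$,
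and each constraint gets its own evaluation point.
An edge consists of a constraint and one field element per block,
which is compared with the values of the polynomials at the point of that constraint.
A field element carries a $1/d$ fraction of the information of a block, so there are about $2^{N/d}$ edges.
Two vertices that give different polynomials to the same block hit all edges, except for those of at most $d-1$ constraints.
Each exceptional constraint costs up to two more vertices.
Inconsistent hitting sets thus shrink to size $2d$, which is the source of the factor two in Mary's bound.

We let each block of an edge \emph{choose its own constraint}, and with it its own evaluation point.
The hypergraph becomes a product of one small hypergraph per block,
and a set hits the product only if it hits one of the factors entirely.
Within one factor, an exceptional constraint costs a single vertex.
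This lowers the size from $2d$ to $d+1$.
The price is that an edge has to name a constraint for every block.
If $q$ is a large power of the number of constraints, this barely changes the logarithm of the number of edges.

\subsection{Removing the Factor \texorpdfstring{$n^k$}{n to the k}}

Berge and Duchet's method tries all $k$-tuples of edges and tests each against all $m$ edges.
In fact, only the edges inside the union of the first $k-1$ members matter.
If those are few, the test is fast.
If they are many, a small set of representatives contains one of them, and this edge can stand in for a private edge.
A large solution allows several such replacements at once, which saves a factor $m$ in the number of tuples.
Small solutions are found by brute force.

For enumeration, our bounds are tight up to a polynomial in the input size.
For \TransRank, they are tight when the exponent of $n$ may grow with $k$.
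If it has to be an absolute constant, we only know that the best exponent of $m$ lies between $k-2$ and $k$.
We were not able to decide whether time $m^{k-2} \cdot n^{O(1)}$ is possible.

\section{Preliminaries}
\label{sec:prelims}

\textbf{Hypergraphs and hitting sets.}
A \emph{hypergraph} $\Hyp \subseteq 2^V$ has $n = |V|$ vertices and $m = |\Hyp|$ edges.
Edges may contain one another.
The maximum degree $\Delta$ is the largest number of edges with a common vertex,
and the \emph{rank} is the largest size of an edge.
The hypergraph is \emph{$r$-uniform} if all edges have size $r$.
Input hypergraphs have at least one edge and no empty edge, as the other cases are trivial.
Auxiliary hypergraphs need not satisfy this.

A set $T \subseteq V$ \emph{hits} $\Hyp$, or is a \emph{hitting set}, if it intersects every edge.
It is minimal with respect to inclusion if and only if
each $x \in T$ has a \emph{private edge} $E \in \Hyp$ with $E \cap T = \{x\}$.
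We write $\Tr(\Hyp)$ for the set of minimal hitting sets,
and $\Tr(\Hyp)[X,Y]$ for those $T \in \Tr(\Hyp)$ with $X \subseteq T \subseteq V \setminus Y$.
The \emph{transversal rank} is the rank of $\Tr(\Hyp)$.

We work on a word RAM and store sets as bit vectors.
A family of sets can be kept in a trie with $O(n)$ time per insertion and lookup.
Testing whether a set is a minimal hitting set takes time $O(mn)$.
In the same time, a hitting set can be shrunk to a minimal one:
keep a counter of the remaining vertices for every edge,
and delete each vertex in turn unless it lies in an edge with counter~$1$.

\medskip\noindent
\textbf{Enumeration.}
An enumeration algorithm outputs every solution exactly once.
Its \emph{delay} bounds the time before the first output and between consecutive outputs.
Termination is treated as one additional output.
We use one result as a black box.

\begin{lemma}[Tsukiyama et al.~\cite{Tsukiyama}; see also~\cite{Johnson}]
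\label{lem:graphs}
The maximal independent sets of an $n$-vertex graph can be enumerated with delay $O(n^3)$ in polynomial space.
\end{lemma}

The same delay holds for the minimal hitting sets of a hypergraph of rank at most $2$.
There are none if it has the empty edge.
Otherwise, the vertices of singleton edges are forced,
and the rest of a solution is a minimal vertex cover of the edges they do not hit.

\medskip\noindent
\textbf{The Strong Exponential Time Hypothesis.}
SETH~\cite{ImpagliazzoPaturi} states that for every $\eta > 0$ there is a clause width $w$ such that
the satisfiability of $w$-CNF formulas on $N$ variables cannot be decided in time $O(2^{(1-\eta)N})$.

\section{A Longer Look Ahead}
\label{sec:lookahead}

\subsection{Extensions with Three More Vertices}

The first lemma is Schirneck's conformality test~\cite{Schirneck}, phrased for hitting sets.
We include the proof for completeness.

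\begin{lemma}
\label{lem:three}
Given a hypergraph $\Gyp$ with at most $n$ vertices and at most $m$ edges,
one can find a minimal hitting set of size at least $3$, or determine that there is none,
in time $O(mn^3)$ and polynomial space.
\end{lemma}

\begin{proof}
There is none if $\Gyp = \emptyset$ or $\emptyset \in \Gyp$.
Otherwise, let $V'$ consist of the vertices $v$ for which $\{v\}$ is not a hitting set.
Let $\Gamma$ be the graph on $V'$ whose edges are the $2$-element hitting sets in $V'$.
It can be computed in time $O(mn^2)$.
The independent sets of $\Gamma$ are exactly the vertex sets that contain no hitting set of size at most $2$.
Hence, $\Gyp$ has a minimal hitting set of size at least $3$ if and only if some maximal independent set of $\Gamma$ hits $\Gyp$.
In that case, every minimal hitting set inside it has size at least $3$.

For $E \in \Gyp$, the set $V' \setminus E$ does not hit $\Gyp$ and is therefore independent.
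A maximal independent set that does not hit $\Gyp$ is contained in one of these sets, and thus equal to it.
We store the sets $V' \setminus E$ in a trie and enumerate the maximal independent sets with Lemma~\ref{lem:graphs}.
After at most $m+1$ outputs, the enumeration has either ended or produced a set that is not in the trie.
Such a set hits $\Gyp$, and we shrink it to a minimal hitting set.
\end{proof}

Let $X,Y \subseteq V$ be disjoint.
A \emph{selection} for $X$ is a family $\sigma = (E_x)_{x \in X}$ of edges of $\Hyp$ with $E_x \cap X = \{x\}$.
We define
\[
W_\sigma = Y \cup \bigcup_{x \in X} (E_x \setminus \{x\})
\qquad\text{and}\qquad
\Gyp_\sigma = \{ E \setminus W_\sigma \mid E \in \Hyp,\ E \cap X = \emptyset \},
\]
where $\Gyp_\sigma$ has the vertex set $V \setminus (X \cup W_\sigma)$.
The next lemma refines the criterion for extendability in~\cite{Blaesius,Boros} to a description of all extensions.

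\begin{lemma}
\label{lem:selection}
The members of $\Tr(\Hyp)[X,Y]$ are exactly the sets $X \cup U$
such that $U \in \Tr(\Gyp_\sigma)$ for some selection $\sigma$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and $U \subseteq V \setminus (X \cup W_\sigma)$.
The set $X \cup U$ hits $\Hyp$ if and only if $U$ hits $\Gyp_\sigma$.
Every $x \in X$ has the private edge $E_x$ with respect to $X \cup U$.
An edge $E$ is private for $u \in U$ if and only if $E \cap X = \emptyset$ and $(E \setminus W_\sigma) \cap U = \{u\}$.
Therefore, $X \cup U \in \Tr(\Hyp)$ is equivalent to $U \in \Tr(\Gyp_\sigma)$.
Also, $X \cup U$ avoids $Y$.

It remains to see that every $T \in \Tr(\Hyp)[X,Y]$ is of this form.
Let $\sigma$ consist of private edges of the vertices of $X$ with respect to $T$.
Then $U = T \setminus X$ is disjoint from $X \cup W_\sigma$.
\end{proof}

\begin{lemma}
\label{lem:lookahead}
One can find a set $T \in \Tr(\Hyp)[X,Y]$ with $|T \setminus X| \ge 3$, or determine that there is none,
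in time $O(\Delta^{|X|} mn^3)$ and polynomial space.
\end{lemma}

\begin{proof}
There are at most $\Delta^{|X|}$ selections.
For each of them, we build $\Gyp_\sigma$ and apply Lemma~\ref{lem:three}.
This is correct by Lemma~\ref{lem:selection}.
\end{proof}

\rankalg*

\begin{proof}
A minimal hitting set has at least $k$ vertices if and only if it extends some set $X$ of size $k-3$ by at least three vertices.
We apply Lemma~\ref{lem:lookahead} with $Y = \emptyset$ to the at most $n^{k-3}$ such sets $X$.
\end{proof}

\subsection{Delay Bound}

We use the search tree of Bl\"asius et al.~\cite{Blaesius},
but branch only as long as an extension with three more vertices exists; see Algorithm~\ref{alg:tree}.

\begin{algorithm}[t]
\Proc{\Enum{$X,Y$}}:\\
\eIf{some $T \in \Tr(\Hyp)[X,Y]$ has $|T \setminus X| \ge 3$}{
  $v \gets$ first vertex of $V \setminus (X \cup Y)$\;
  \Enum{$X \cup \{v\},Y$}\;
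  \Enum{$X,Y \cup \{v\}$}\;
}{
  \ForEach{$U \subseteq V \setminus (X \cup Y)$ with $|U| \le 2$}{
    \lIf{$X \cup U \in \Tr(\Hyp)$}{\Out $X \cup U$}
  }
}
\caption{Enumerating $\Tr(\Hyp)[X,Y]$. The search starts with $X = Y = \emptyset$.}
\label{alg:tree}
\end{algorithm}

\begin{lemma}
\label{lem:delay}
Algorithm~\ref{alg:tree} enumerates $\Tr(\Hyp)$ in polynomial space.
If $\Hyp$ has transversal rank $k^* \ge 2$, the delay is $O(\Delta^{k^*-2} mn^4)$.
\end{lemma}

\begin{proof}
The two children of an inner node $(X,Y)$ partition $\Tr(\Hyp)[X,Y]$, and a leaf outputs all of its solutions.
So every minimal hitting set is output exactly once.
The tree has depth at most $n$, which bounds the space.

Every node satisfies $|X| \le k^*-2$.
This is clear for the root.
An inner node has $|X| + 3 \le k^*$, and its children add at most one vertex to $X$.
By Lemma~\ref{lem:lookahead}, the test in each node takes time $O(\Delta^{k^*-2} mn^3)$.
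A leaf spends another $O(mn^3)$ time on its $O(n^2)$ candidates.

The subtree of any inner node produces an output, so a subtree without output is a single leaf.
Between two consecutive outputs, the traversal thus moves up and then down along one path each,
and visits at most one additional leaf per step.
These are $O(n)$ nodes.
The same holds before the first output and after the last.
\end{proof}

\section{A Matching Lower Bound}
\label{sec:lower}

All our lower bounds rest on the following reduction.

\begin{lemma}
\label{lem:reduction}
Fix integers $d \ge 2$, $w \ge 3$, and $h \ge 1$.
Given a $w$-CNF formula $\varphi$ on $N$ variables,
one can construct in time $2^{(1+1/h)N/d + o(N)}$ a hypergraph $\Gyp$
with $N^{O(1)}$ vertices and at most $2^{(1+1/h)N/d + o(N)}$ edges
such that $\varphi$ is satisfiable if and only if $\Gyp$ has transversal rank at least $d+2$.
\end{lemma}

\subsection{The Construction}

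We may assume that $N \ge d+2$ and that $\varphi$ has at least one clause, no empty clause, and no duplicates.
It then has at most $M = (2N+1)^w$ clauses.
By repeating some of them, we obtain a list of exactly $M$ clauses, numbered $1,\dots,M$.
Let $q$ be a prime with $M^h \le q \le 2M^h$.
We regard the numbers $1,\dots,M$ as distinct elements of $\F_q$.

Let $b = \lfloor d \log_2 q \rfloor$.
We split the variables into $B = \lceil N/b \rceil$ \emph{blocks} of size at most $b$.
There are $q^d \ge 2^b$ polynomials of degree less than $d$ over $\F_q$.
For each block, we fix a surjection from these polynomials onto the assignments of the block,
and say that a polynomial \emph{encodes} its image.

\medskip\noindent
\textbf{Vertices.}
Let $J(c)$ be the set of the at most $w$ blocks that contain a variable of clause $c$.
The set $V_c$ consists of all pairs $v = (c,(p_j)_{j \in J(c)})$,
where the $p_j$ are polynomials of degree less than $d$ whose encoded assignments together satisfy clause $c$.
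We say that $v$ \emph{sees} the blocks $j \in J(c)$ and write $p_{v,j}$ for its polynomials.
The vertex set $V$ is the disjoint union of the non-empty sets $V_1,\dots,V_M$.

\medskip\noindent
\textbf{Edges.}
For a block $j$, a clause $c$, and a value $y \in \F_q$, let
\[
F_{j,c,y} = V_c \cup \{ v \in V \mid v \text{ sees } j \text{ and } p_{v,j}(c) \neq y \}.
\]
Let $\Gyp_j = \{ F_{j,c,y} \mid 1 \le c \le M,\ y \in \F_q \}$.
Our hypergraph is
\[
\Gyp = \{ F_1 \cup \dots \cup F_B \mid F_1 \in \Gyp_1, \dots, F_B \in \Gyp_B \}.
\]

\subsection{Correctness}

A set $X \subseteq V$ has a \emph{conflict in block $j$}
if it contains two vertices $u,v$ that see $j$ and satisfy $p_{u,j} \neq p_{v,j}$.
It is \emph{consistent} if it has no conflict in any block.
It is \emph{complete} if it intersects each of $V_1,\dots,V_M$.

\begin{lemma}
\label{lem:factors}
Let $X \subseteq V$.
\begin{enumerate}
\item $X$ hits $\Gyp$ if and only if it hits $\Gyp_j$ for some block $j$.
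\item If $X$ is complete, then it hits $\Gyp_j$ for every block $j$.
\item If $X$ hits $\Gyp_j$ and has no conflict in block $j$, then it is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge of $\Gyp$ contains an edge of each $\Gyp_j$, so hitting one $\Gyp_j$ suffices.
Conversely, if $X$ misses an edge $F_j \in \Gyp_j$ for each $j$, then it misses their union.
The second claim follows from $V_c \subseteq F_{j,c,y}$.

For the third, suppose $X \cap V_c = \emptyset$.
All vertices of $X$ that see $j$ have the same polynomial $p$ in that block.
If there is no such vertex, let $p$ be arbitrary.
Then $X$ misses $F_{j,c,p(c)}$, a contradiction.
\end{proof}

The next lemma is where the product structure pays off.

\begin{lemma}
\label{lem:conflict}
Every hitting set $X$ of $\Gyp$ that is not consistent contains a hitting set of size at most $d+1$.
\end{lemma}

\begin{proof}
We first find a block $j$ such that $X$ hits $\Gyp_j$ \emph{and} has a conflict in $j$.
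By Lemma~\ref{lem:factors}, $X$ hits some $\Gyp_{j'}$.
If it has a conflict in $j'$, we take $j = j'$.
Otherwise, $X$ is complete and hits every $\Gyp_j$, so any block with a conflict will do.

Let $u,v \in X$ see $j$ with $p_{u,j} \neq p_{v,j}$,
and let $A$ be the set of clauses $c$ with $p_{u,j}(c) = p_{v,j}(c)$.
The polynomials have degree less than $d$, so $|A| \le d-1$.
For each $c \in A$, choose a vertex $x_c \in X$ in the edge $F_{j,c,p_{u,j}(c)}$.
We claim that
\[
X' = \{u,v\} \cup \{ x_c \mid c \in A \}
\]
hits $\Gyp_j$.
Consider an edge $F_{j,c,y}$.
If $y \neq p_{u,j}(c)$, it contains $u$.
If $y = p_{u,j}(c)$ and $c \notin A$, it contains $v$.
If $y = p_{u,j}(c)$ and $c \in A$, it contains $x_c$.
Thus, $X'$ hits $\Gyp_j$, and hence $\Gyp$.
Its size is at most $2 + (d-1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
By Lemma~\ref{lem:factors}, a consistent set hits $\Gyp$ if and only if it is complete.

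Suppose $\varphi$ has a satisfying assignment.
For each block $j$, fix a polynomial $p_j$ that encodes its part of the assignment.
The set $X = \{ (c,(p_j)_{j \in J(c)}) \mid 1 \le c \le M \}$ is consistent and complete.
Its proper subsets are consistent and not complete.
So $X$ is a minimal hitting set of size $M \ge d+2$.

Conversely, let $X$ be a minimal hitting set of size at least $d+2$.
By Lemma~\ref{lem:conflict}, it is consistent, and therefore complete.
Each block that is seen by a vertex of $X$ receives a unique polynomial and thus an assignment.
The other blocks are assigned arbitrarily.
Every clause $c$ is satisfied because $X$ intersects $V_c$.

Regarding the size, we have $|V| \le Mq^{dw} = N^{O(1)}$ and $|\Gyp| \le (Mq)^B$.
Since $M \le q^{1/h}$ and $\log_2 q = \Theta(\log N)$,
\[
\log_2 \big( (Mq)^B \big)
\le \left( \frac{N}{d \log_2 q - 1} + 1 \right) \left( 1 + \frac{1}{h} \right) \log_2 q
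= \left( 1 + \frac{1}{h} \right) \frac{N}{d} + O\!\left( \frac{N}{\log N} \right).
\]
The prime $q$, the vertices, and each of the $(Mq)^B$ unions can be computed in time $N^{O(1)}$.
Duplicate edges are removed with a trie.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:delay}}

\ranklower*

\begin{proof}
Suppose there is such an algorithm.
We may assume $\varepsilon \le 1$.
Let $d = k-2 \ge 2$ and $h = \lceil d/\varepsilon \rceil$.
For any clause width $w$, we apply Lemma~\ref{lem:reduction} and run the algorithm on $\Gyp$.
The factor $n^c$ is polynomial in $N$.
As $d - \varepsilon \ge 1$, the total time including the reduction is $2^{\rho N + o(N)}$ with
\[
\rho = \left( 1 + \frac{1}{h} \right) \left( 1 - \frac{\varepsilon}{d} \right) \le 1 - \frac{\varepsilon^2}{d^2}.
\]
This bound does not depend on $w$, which contradicts SETH.
\end{proof}

\delaythm*

\begin{proof}
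The upper bound is Lemma~\ref{lem:delay}.
Suppose an algorithm with the smaller delay exists.
A hypergraph of transversal rank at most $k^*$ has $O(n^{k^*})$ minimal hitting sets.
On such inputs, the algorithm thus stops within $a \cdot m^{k^*-1-\varepsilon} n^{c+k^*}$ steps for some constant $a$.
We run it for that many steps on an arbitrary hypergraph.
The transversal rank is at most $k^*$ if and only if the algorithm stops in time and all outputs have size at most $k^*$.
This contradicts Theorem~\ref{thm:lower} for $k = k^*+1$.
\end{proof}

\section{Hypergraphs of Bounded Rank}
\label{sec:bounded_rank}

In this section, $r \ge 3$ is a constant and $\Hyp$ has rank at most $r$, so $m = O(n^r)$.

\subsection{Enumeration via Seeds}

The algorithm maintains a list $\Syp \subseteq \Tr(\Hyp)$ and uses known solutions to reduce the rank.
This idea goes back to Lawler, Lenstra, and Rinnooy Kan~\cite{Lawler}.
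As in~\cite{EiterGottlob,Schirneck}, a missing solution is detected through a minimal hitting set of $\Syp$.

A \emph{seed} $\sigma$ consists of a set $X$ of $r-2$ vertices
and solutions $T_x \in \Syp$ with $T_x \cap X = \{x\}$ for all $x \in X$.
We define
\[
W_\sigma = \bigcup_{x \in X} (T_x \setminus \{x\})
\qquad\text{and}\qquad
\Hyp_\sigma = \{ E \setminus X \mid E \in \Hyp,\ E \cap W_\sigma = \emptyset \},
\]
where $\Hyp_\sigma$ has the vertex set $V \setminus (X \cup W_\sigma)$.

\begin{lemma}
\label{lem:seed}
Every edge of $\Hyp$ that avoids $W_\sigma$ contains $X$, so $\Hyp_\sigma$ has rank at most $2$.
If $U \in \Tr(\Hyp_\sigma)$, then $W_\sigma \cup U$ hits $\Hyp$,
and every hitting set $T \subseteq W_\sigma \cup U$ satisfies $T \setminus W_\sigma = U$.
\end{lemma}

\begin{proof}
An edge that avoids $W_\sigma$ can meet the hitting set $T_x$ only in $x$.
This gives the first claim.
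Every edge of $\Hyp$ is hit by $W_\sigma$ or else by $U$.
If $T \subseteq W_\sigma \cup U$ hits $\Hyp$, then $T \setminus W_\sigma \subseteq U$ hits $\Hyp_\sigma$.
Equality follows from the minimality of $U$.
\end{proof}

Algorithm~\ref{alg:seeds} processes each seed once, ordered by the latest solution it uses.

\begin{algorithm}[t]
$\Syp \gets$ empty list\;
\ForEach{$Z \subseteq V$ with $|Z| \le r-3$}{
  \If{$Z$ contains no edge of $\Hyp$ and intersects every member of $\Syp$}{
    append a minimal hitting set $T \subseteq V \setminus Z$ of $\Hyp$ to $\Syp$\;
  }
}
$j \gets 1$\;
\While{$j \le |\Syp|$}{
  \ForEach{seed $\sigma$ that uses the $j$-th member of $\Syp$ and no later one}{
    $\Dyp \gets \{ T \setminus W_\sigma \mid T \in \Syp \}$\;
    \ForEach{$U \in \Tr(\Hyp_\sigma)$}{
      \lIf{$U \notin \Dyp$}{append a minimal hitting set $T \subseteq W_\sigma \cup U$ of $\Hyp$ to $\Syp$}
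    }
  }
  $j \gets j+1$\;
}
\caption{Computing $\Tr(\Hyp)$ for a hypergraph of rank at most $r$.}
\label{alg:seeds}
\end{algorithm}

\begin{lemma}
\label{lem:seeds}
Algorithm~\ref{alg:seeds} appends every member of $\Tr(\Hyp)$ exactly once.
For every $i \ge 1$, it has found $i$ solutions or has terminated after $O(i^{r-1} n^{r+1})$ steps.
\end{lemma}

\begin{proof}
A solution appended in the first loop avoids $Z$, while all earlier ones intersect it.
A solution $T$ appended for the pair $(\sigma,U)$ satisfies $T \setminus W_\sigma = U$ by Lemma~\ref{lem:seed}.
No earlier solution has this property, since $U \notin \Dyp$ and the sets $U$ of one seed are distinct.
So there are no repetitions.

Suppose the final list $\Syp$ lacks some $T^* \in \Tr(\Hyp)$.
No member of $\Syp$ is contained in $T^*$, hence $V \setminus T^*$ hits $\Syp$.
Let $Z \subseteq V \setminus T^*$ be a minimal hitting set of $\Syp$.
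Note that $V \setminus Z$ hits $\Hyp$, that is, $Z$ contains no edge of $\Hyp$.
We derive a contradiction by finding a member of $\Syp$ that avoids $Z$.
If $|Z| \le r-3$, the first loop guarantees one.
Otherwise, choose $X \subseteq Z$ of size $r-2$ and, for each $x \in X$, a set $T_x \in \Syp$ with $T_x \cap Z = \{x\}$.
This is a seed $\sigma$ with $W_\sigma \cap Z = \emptyset$, and it has been processed.
The set $V \setminus (Z \cup W_\sigma)$ hits $\Hyp_\sigma$ and thus contains some $U \in \Tr(\Hyp_\sigma)$.
After $U$ was handled, the list contained a set $T$ with $T \setminus W_\sigma = U$.
This $T \subseteq W_\sigma \cup U$ avoids $Z$.

For the running time, consider the execution until $\Syp$ has $i$ members or the algorithm ends.
We first store the edges in a table of size $O(n^r)$ with constant lookup time.
Shrinking a hitting set takes time $O(mn) = O(n^{r+1})$ and happens at most $i$ times.
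Apart from that, the first loop takes time $O(i n^{r-2})$.
In the second loop, we have $j \le i$, so there are at most $(in)^{r-2}$ choices for $X$ and $(T_x)_{x \in X}$.
For each seed, Lemma~\ref{lem:seed} lets us compute $\Hyp_\sigma$ with $O(n^2)$ lookups.
Building a trie for $\Dyp$ takes time $O(in)$.
Every handled set $U$ equals $T \setminus W_\sigma$ for a different $T \in \Syp$, so there are at most $i$ of them.
They are generated with delay $O(n^3)$ by Lemma~\ref{lem:graphs}.
The total is $O((in)^{r-2} \cdot in^3 + in^{r+1}) = O(i^{r-1} n^{r+1})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded_rank}}

To transfer the lower bound, we pass from a hypergraph to its small hitting sets, as in~\cite{Mary,Schirneck}.
Taking all hitting sets of size exactly $r$ makes the result uniform.

\begin{lemma}
\label{lem:transfer}
Given a hypergraph $\Gyp$ with $n > r$ vertices and $m$ edges,
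one can compute in time $m \cdot n^{O(r)}$ an $r$-uniform hypergraph $\Hyp$ on the same vertices
and a family $\Lyp \subseteq \Tr(\Hyp)$ of size $m + O(n^{r-1})$
such that $\Lyp = \Tr(\Hyp)$ if and only if $\Gyp$ has transversal rank at most $r$.
\end{lemma}

\begin{proof}
Let $\Hyp$ consist of all hitting sets of $\Gyp$ of size $r$, and let
\[
\Lyp = \{ T \in \Tr(\Hyp) \mid T \in \Gyp \text{ or } |V \setminus T| < r \}.
\]
Both are computed by testing all candidates.
Observe that every edge of $\Gyp$ hits $\Hyp$.

Suppose $\Gyp$ has transversal rank at most $r$, and let $T \in \Tr(\Hyp)$ with $|V \setminus T| \ge r$.
If $V \setminus T$ were a hitting set of $\Gyp$, it would contain one of size at most $r$, and then also one of size exactly $r$.
This would be an edge of $\Hyp$ missed by $T$.
So some $E \in \Gyp$ is contained in $T$.
The minimality of $T$ gives $T = E$, and hence $T \in \Lyp$.

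Now suppose $X \in \Tr(\Gyp)$ has more than $r$ vertices.
It contains no edge of $\Hyp$, so there is a set $T \in \Tr(\Hyp)$ disjoint from $X$.
We have $|V \setminus T| > r$, and $T \notin \Gyp$ because $X$ hits $\Gyp$.
Thus, $T \notin \Lyp$.
\end{proof}

\boundedrank*

\begin{proof}
Let $s(i) = a \cdot i^{r-1} n^{r+1}$, with a suitable constant $a$, be the bound from Lemma~\ref{lem:seeds}.
We spread out the outputs in the standard way, see~\cite{CapelliStrozecki}.
The $i$-th solution is held back until Algorithm~\ref{alg:seeds} has made $s(i)$ steps or has terminated.
The delay before it is $O(s(i) - s(i-1)) = O(i^{r-2} n^{r+1})$, and the same bound applies to termination for $i = Q+1$.
To decide $\Lyp = \Tr(\Hyp)$, we run the algorithm until it terminates or has found $|\Lyp|+1$ solutions, and compare the two lists.

For the lower bounds, we may assume $\varepsilon \le 1$.
Delay $O(i^{r-2-\varepsilon} n^c)$ implies total time $O((Q+1)^{r-1-\varepsilon} n^c)$.
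An algorithm with this total time decides $\Lyp = \Tr(\Hyp)$ in time $O((|\Lyp|+1)^{r-1-\varepsilon} n^{c+1})$:
run it for as many steps as the bound allows for $Q = |\Lyp|$, reject if it has not stopped, and otherwise compare the lists.
Such a test and Lemma~\ref{lem:transfer} together decide whether a hypergraph has transversal rank at least $r+1$
in time $O(m^{r-1-\varepsilon} n^{c'})$ for a constant $c'$.
This contradicts Theorem~\ref{thm:lower} for $k = r+1$.
\end{proof}

\section{A Fixed Polynomial in the Number of Vertices}
\label{sec:fixed_poly}

For a $k$-tuple $(E_1,\dots,E_k)$ of edges,
let $D$ be the set of vertices that lie in $E_j$ for at least two indices $j$.
We call the tuple a \emph{certificate} if $D$ contains no edge of $\Hyp$.
The following is the criterion of Berge and Duchet~\cite{BergeDuchet}.
It is important for us that the second part does not require the edges to be private.

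\begin{lemma}
\label{lem:certificate}
If there is a certificate, then $\Hyp$ has transversal rank at least $k$.
If $X$ is a hitting set and $E_1 \cap X, \dots, E_k \cap X$ are pairwise disjoint,
then $(E_1,\dots,E_k)$ is a certificate.
\end{lemma}

\begin{proof}
For a certificate, $V \setminus D$ is a hitting set and contains a minimal one.
Each of its vertices lies in at most one $E_j$, so it needs at least $k$ vertices.
In the second part, $X$ is disjoint from $D$, so $D$ contains no edge.
\end{proof}

\fixedpoly*

\begin{proof}
We may assume $k \le \min(m,n)$, as otherwise the answer is no.
A tuple can then be tested in time $O(mn)$.
Let $g$ be the integer with $n^g \le m < n^{g+1}$.
If $g \le 1$, we test all $k$-tuples in time $O(m^{k+1} n) = O(m^k n^3)$.
If $g \ge k$, Theorem~\ref{thm:algorithm} takes time $O(m^{k-2} n^k) = O(m^{k-1})$.
So assume $2 \le g < k$ and let $t = g-1$.
The algorithm has three steps and accepts if one of them succeeds.

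\emph{Step 1.}
We test all sets of at most $g(k-1)$ vertices for being a minimal hitting set of size at least $k$.
There are at most $n^{g(k-1)} + 1 \le m^{k-1} + 1$ of them, so this takes time $O(m^k n)$.

\emph{Step 2.}
For every $(k-1)$-tuple $\tau = (E_1,\dots,E_{k-1})$ of edges, we compute the list
\[
\Lyp(\tau) = \{ E \in \Hyp \mid E \subseteq E_1 \cup \dots \cup E_{k-1} \}.
\]
This takes total time $O(m^k n)$.
We call $\tau$ \emph{light} if $|\Lyp(\tau)| \le n^5$, and \emph{heavy} otherwise.
For every light $\tau$ and every $E_k \in \Hyp$, we test whether $(E_1,\dots,E_k)$ is a certificate.
Since $D \subseteq E_1 \cup \dots \cup E_{k-1}$, only the edges in $\Lyp(\tau)$ need to be checked.
The time is $O(m^k n^6)$.

\emph{Step 3.}
This step is skipped if there is no heavy tuple, so we have $m > n^5$.
We greedily compute a set $\Ryp \subseteq \Hyp$ that intersects the list of every heavy tuple.
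By averaging, there is always an edge that lies in at least an $n^5/m$ fraction of the remaining lists.
After $s$ rounds, at most $m^{k-1} e^{-sn^5/m}$ lists remain.
From $k \le n$ and $m \le 2^n$, we get
\[
|\Ryp| \le \frac{m}{n^5} (k-1) \ln m + 1 \le \frac{m}{n^5} (n^2 - n) + 1 \le \frac{m}{n^3}.
\]
With one counter per edge, the greedy procedure takes time $O(m^k n)$.
We then test all $k$-tuples whose first $t$ members are in $\Ryp$.
As $g \ge 2$, we have $n^{3t} \ge n^{g+1} > m$.
There are thus at most $m^k / n^{3t} \le m^{k-1}$ such tuples, and testing them takes time $O(m^k n)$.

\emph{Correctness.}
By Lemma~\ref{lem:certificate}, the algorithm accepts only yes-instances.
Let $X$ be a minimal hitting set of size at least $k$, and fix a private edge for each of its vertices.
If $|X| \le g(k-1)$, Step~1 succeeds.
Otherwise, $|X| > t(k-1) + (k-1)$.
We can then choose disjoint sets $X_1,\dots,X_t \subseteq X$ of size $k-1$, and $k-t$ further vertices of $X$.
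Let $\tau_j$ be a tuple of the private edges of $X_j$.

If some $\tau_j$ is light, we append to it the private edge of a vertex in $X \setminus X_j$.
The result is a certificate by Lemma~\ref{lem:certificate}, and Step~2 finds it.
If all $\tau_j$ are heavy, there is an edge $F_j \in \Ryp \cap \Lyp(\tau_j)$ for each $j$.
It lies in the union of the private edges of $X_j$, so $F_j \cap X \subseteq X_j$.
Hence, $F_1,\dots,F_t$ and the private edges of the $k-t$ further vertices have pairwise disjoint intersections with $X$.
They form a certificate, and Step~3 finds it.
\end{proof}

\end{document}
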